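\documentclass[12pt,a4paper,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{\bf On the Regular Solutions of the Toda Lattice\\ with Self-Consistent Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{canonical} Darboux transformation (CDT) with arbitrary functions of time is constructed for the Toda lattice hierarchy with self-consistent sources. It is generated by de Branges canonical systems in place of eigenfunctions. It adds or removes sources at arbitrary real spectral points, never creates a singularity, and gives all regular solutions with Hermitian sources. With its help we prove that the Cauchy problem with prescribed source intensities is globally well posed for bounded initial data under a mild spectral condition, with no boundary condition on the sources. For a source inside a band of the continuous spectrum, we show that the source is automatically Hermitian, that it makes the lattice reflectionless at its own frequency, and that the solution cannot be reached from a source-free one by the forward Darboux transformations of Liu and Zeng.
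\end{abstract}

\section{Introduction}

Soliton equations with self-consistent sources couple an integrable equation to products of eigenfunctions of its Lax operator. Liu and Zeng \cite{LZ} introduced the Toda lattice hierarchy with self-consistent sources (TLHSCS). For its first member (TLSCS) they found a forward Darboux transformation (FDT) and a generalized one (GFDT), which raise the number of sources and contain arbitrary functions of time. The method was extended to the two-dimensional Toda lattice in \cite{LZL}. Chvartatskyi, Dimakis and M\"uller-Hoissen \cite{CDM} derived many such systems by deforming binary Darboux transformations, and observed that these can be inverted on a class of solutions. Inverse scattering and inverse spectral methods have been applied to the Toda lattice with various sources, for decaying data \cite{U,CU} and for periodic data \cite{BK,BR}.

However, these results do not say which solutions a Darboux transformation reaches. Many of the solutions it does give, such as positons and negatons, are singular. Without sources, the Cauchy problem is globally well posed for all bounded data \cite{T} and for large classes of unbounded data \cite{KXZ,Z}. With sources we know of no such theorem. The difficulty is that the system contains no evolution equation for the sources, and at a point of the essential spectrum there is in general no distinguished eigenfunction to choose.

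We show that regularity makes this choice. Near a source point $\lambda_k$, we regard the Weyl functions of the initial data as functions of $1/(\lambda_k-\lambda)$. By de Branges' theorem they determine a canonical system, and its Hamiltonian turns out to be the time history of the source, up to a congruence and a change of time. This leads to the following results for the whole hierarchy. They hold under a condition (A) that is satisfied whenever $\inf_n v_n>0$ initially.
\begin{itemize}
\item There is a transformation with arbitrary functions of time that adds any number of sources, at any real points, to any regular solution. The result is always regular (Theorem~\ref{thm:cdt}).
\item Every regular solution with Hermitian sources arises in exactly one way from the source-free solution with the same initial data (Theorem~\ref{thm:complete}).
\item For prescribed intensities of Hermitian sources, the Cauchy problem is globally well posed (Theorem~\ref{thm:cauchy}).
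\item At almost every time, a real source is a product of boundary values of the two Weyl solutions (Theorem~\ref{thm:weyl}). Inside a band, the solutions are not given by the GFDT, and for reflecting data they leave the class of decaying sequences (Theorem~\ref{thm:band}).
\end{itemize}

Several of our tools are borrowed. The description of a flow by fractional linear maps of the two Weyl functions, and its link with canonical systems, follow Remling \cite{R1,R2,R3}, whose maps are entire in the spectral parameter. The transformation is a dressing in the sense of Zakharov and Shabat \cite{ZS}, and its existence is proved by a vanishing lemma in the manner of \cite{Zh}. The proof of Theorem~\ref{thm:weyl} starts with a rescaling argument familiar for canonical systems \cite{EKT,ELS}.

The paper is arranged as follows. Section~\ref{sec:hier} recalls the hierarchy and derives the evolution of the Weyl functions. Section~\ref{sec:cdt} constructs the CDT and proves its completeness. Section~\ref{sec:cauchy} treats the Cauchy problem, and Section~\ref{sec:sol} describes the solutions.

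\section{The Toda lattice hierarchy with self-consistent sources}
\label{sec:hier}

\subsection{Regular solutions}

Fix a set $\Lambda=\{\lambda_1,\ldots,\lambda_N\}$ of distinct real numbers. With $f^{(k)}(n)=f(n+k)$, the TLSCS of \cite{LZ} is
\begin{gather*}
v_t=v\Big(p+\sum_j\phi_{j-}\phi_{j+}\Big)^{(-1)}-v\Big(p+\sum_j\phi_{j-}\phi_{j+}\Big),\\
p_t=v\Big(1+\sum_j\phi_{j-}^{(-1)}\phi_{j+}\Big)-v^{(1)}\Big(1+\sum_j\phi_{j-}\phi_{j+}^{(1)}\Big),\\
(v\phi_{j+})^{(1)}+p\phi_{j+}+\phi_{j+}^{(-1)}=\lambda_j\phi_{j+},\qquad
v\phi_{j-}^{(-1)}+p\phi_{j-}+\phi_{j-}^{(1)}=\lambda_j\phi_{j-}.
\end{gather*}
We consider real $p$ and $v=\exp(x^{(-1)}-x)>0$. Put $a_n=\sqrt{v_n}$, $\eta_0=1$, $\eta_n=a_n\eta_{n-1}$, $u_j=\eta\phi_{j+}$ and $w_j=\phi_{j-}/\eta$. Then $Ju_j=\lambda_ju_j$ and $Jw_j=\lambda_jw_j$, where $J$ is the Jacobi matrix
\[
(Ju)_n=a_{n+1}u_{n+1}+p_nu_n+a_nu_{n-1}.
\]
For a real polynomial $P$ define the symmetric infinite matrices
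\[
S^j_{nk}=\tfrac12(u_{j,n}w_{j,k}+u_{j,k}w_{j,n}),\qquad S=P(J)+\sum_jS^j .
\]
The Wronskian $a_n(u_{j,n-1}w_{j,n}-u_{j,n}w_{j,n-1})$ does not depend on $n$. Hence the TLSCS is the case $P(\lambda)=\lambda$ of
\begin{equation}\label{eq:toda}
\dot a_n=\tfrac12a_n(S_{n-1,n-1}-S_{nn}),\qquad
\dot p_n=a_nS_{n-1,n}-a_{n+1}S_{n,n+1}.
\end{equation}
General $P$ gives the TLHSCS. We fix $P$ from now on.

Let $[X]$ be the $2\times2$ block of an infinite matrix $X$ with indices $-1,0$. The $j$th source $S^j$ is determined by
\[
Q_j=a_0[S^j].
\]
Every symmetric $2\times 2$ matrix occurs as $Q_j$, since a binary quadratic form factors over $\C$. The square of the Wronskian is $-4\det Q_j$. The \emph{intensity} of the source is
\[
\rho_j(t)=(\phi_{j+}\phi_{j-})(-1,t)+(\phi_{j+}\phi_{j-})(0,t)=\tr Q_j/a_0 .
\]

A \emph{regular solution} on an interval containing $t=0$ is a family $(J(t),Q_j(t))$ with the following properties. The functions $a_n>0$ and $p_n\in\R$ are locally absolutely continuous, $\|J(t)\|$ is locally bounded, the $Q_j$ are real and locally integrable, and \eqref{eq:toda} holds for almost every $t$. Nothing is assumed about the sources as $|n|\to\infty$. Example~\ref{ex:train} shows that they cannot be required to be continuous in $t$.

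A function or symmetric matrix function is \emph{piecewise signed} if every compact interval splits into finitely many intervals, on each of which it is $\ge0$ a.e.\ or $\le0$ a.e. A source is \emph{Hermitian} if $Q_j$ is piecewise signed. Equivalently, one can take $w_j=\pm\bar u_j$ with a piecewise constant sign, so that $\phi_{j+}\phi_{j-}=\pm|u_j|^2$.

\subsection{Weyl functions}

We write
\[
\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
B\cdot m=\frac{B_{11}m+B_{12}}{B_{21}m+B_{22}} .
\]
If $\det B=1$, then $\Omega B^{-1}=B^T\Omega$. A function of $\lambda$ is called \emph{real} if $f(\bar\lambda)=\overline{f(\lambda)}$. A \emph{Herglotz} function, scalar or symmetric matrix, is real, holomorphic off $\R$, and has $\Im f\ge0$ in the upper half-plane $\C_+$.

We recall some standard facts about a bounded Jacobi matrix $J$ \cite[Chapter 2]{T}. For $\lambda\notin\R$ let $\psi^\pm$ be the solutions of $J\psi=\lambda\psi$ that are square summable at $\pm\infty$. Put $m_n^\pm=\psi^\pm_{n-1}/\psi^\pm_n$ and $m^\pm=m_0^\pm$. Then
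\begin{equation}\label{eq:rec}
a_nm_n^\pm+\frac{a_{n+1}}{m_{n+1}^\pm}=\lambda-p_n,\qquad
m_n^+\sim\frac{\lambda}{a_n},\quad m_n^-\sim\frac{a_n}{\lambda}\quad(\lambda\to\infty),
\end{equation}
\begin{equation}\label{eq:meas}
\frac1{m^+(\lambda)}=a_0\int\frac{d\nu_+(x)}{\lambda-x},\qquad
m^-(\lambda)=a_0\int\frac{d\nu_-(x)}{\lambda-x}.
\end{equation}
Here $\nu_\pm$ are the spectral measures of the restrictions $J_\pm$ of $J$ to $n\ge0$ and $n<0$. In particular $m^\pm$ maps $\C_+$ into $\C_\pm$. Conversely, any $a_0>0$ and any two probability measures with compact infinite supports come from exactly one $J$. Each entry of $J$ is a smooth function of $a_0$ and finitely many moments.

Define
\begin{equation}\label{eq:M}
M=\frac1{m^--m^+}\begin{pmatrix}m^+m^-&\frac12(m^++m^-)\\ \frac12(m^++m^-)&1\end{pmatrix}
=a_0[(J-\lambda)^{-1}]-\tfrac12\sigma_1 .
\end{equation}
The spectrum of $J$ is the set where $M$ is not holomorphic. For a row vector $f$,
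\begin{equation}\label{eq:fMf}
fMf^T=\frac{(f_1m^++f_2)(f_1m^-+f_2)}{m^--m^+}.
\end{equation}
It follows that replacing $m^\pm$ by $B\cdot m^\pm$, with $\det B=1$, replaces $M$ by $BMB^T$. It also follows that the first expression in \eqref{eq:M} is Herglotz for any holomorphic maps $m^\pm:\C_+\to\C_\pm$.

Our condition on the initial data is
\begin{itemize}
\item[(A)] neither $J_+$ nor $J_-$ has its essential spectrum contained in $\Lambda$.
\end{itemize}
Equivalently, neither $m^+$ nor $m^-$ extends to a real meromorphic function on $\C\setminus\Lambda$. Condition (A) holds if $\inf v_n>0$. Indeed $\prod_j(J_\pm-\lambda_j)$ has the entries $a_{n+1}\cdots a_{n+N}$, so it is then not compact.

\subsection{The Lax representation}

Put
\begin{gather}
K=\big(P(J)-P(\lambda)\big)(\lambda-J)^{-1}+\sum_j\frac{S^j}{\lambda-\lambda_j},\notag\\
V=a_0[K]\Omega+\tfrac12\big(P(\lambda)-\tfrac12\tr[S]\big)\sigma_3. \label{eq:V}
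\end{gather}
The matrix $V$ is real and traceless. It is the sum of a polynomial in $\lambda$ and $\sum_jQ_j\Omega/(\lambda-\lambda_j)$. The entries of $K-P(\lambda)(J-\lambda)^{-1}$ are $O(\lambda^{-1})$, so \eqref{eq:M} gives
\begin{equation}\label{eq:Vinf}
V-P(\lambda)M\Omega=-\tfrac14\tr[S]\,\sigma_3+O(\lambda^{-1}).
\end{equation}
The Riccati equation of the system $\dot\Psi=V\Psi$ is $\dot m=R_0(m)$, where
\[
R_n(m)=a_n(K_{n-1,n-1}-2K_{n-1,n}m+K_{nn}m^2)
+\big(P-\tfrac12S_{n-1,n-1}-\tfrac12S_{nn}\big)m .
\]

\begin{lemma}\label{lem:ric}
Let $(J(t),Q_j(t))$ have all the properties of a regular solution except possibly \eqref{eq:toda}. If \eqref{eq:toda} holds, then $\dot m^\pm=R_0(m^\pm)$. Conversely, suppose that $\dot m^\pm=R_0(m^\pm)+c(t)m^\pm$ for both signs, with $c$ independent of $\lambda$. Then $c=0$ and \eqref{eq:toda} holds.
\end{lemma}

\begin{proof}
The Laurent series of $m_n^\pm$ at $\infty$ converge locally uniformly in $t$ and have absolutely continuous coefficients. So the equations, integrated in $t$, can be checked coefficientwise.

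Let $\alpha_n$ and $\beta_n$ be the left side minus the right side in the two equations \eqref{eq:toda}. For either sign let $E_n=\dot m_n-R_n(m_n)$. We claim that
\begin{equation}\label{eq:defect}
a_nE_n-\frac{a_{n+1}E_{n+1}}{m_{n+1}^2}+\alpha_nm_n+\frac{\alpha_{n+1}}{m_{n+1}}+\beta_n=0 .
\end{equation}
Put $x=a_nm_n$, $y=a_{n+1}/m_{n+1}$, $k=a_nK_{n-1,n}$ and $k'=a_{n+1}K_{n,n+1}$. Then $x+y=\lambda-p_n$ and
\begin{align*}
\dot x-\alpha_nm_n-a_nE_n&=a_n^2K_{n-1,n-1}-2kx+K_{nn}x^2+(P-S_{nn})x,\\
\dot y-\frac{\alpha_{n+1}}{m_{n+1}}+\frac{a_{n+1}E_{n+1}}{m_{n+1}^2}
&=-a_{n+1}^2K_{n+1,n+1}+2k'y-K_{nn}y^2-(P-S_{nn})y .
\end{align*}
We have $(\lambda-J)K=S-P(\lambda)$. Its $(n,n)$ entry reads $(x+y)K_{nn}+P-S_{nn}=k+k'$. So the two right sides add up to
\[
a_n^2K_{n-1,n-1}-a_{n+1}^2K_{n+1,n+1}+(k'-k)(x+y).
\]
By the $(n,n\pm1)$ entries and the symmetry of $K$, this equals $a_{n+1}S_{n,n+1}-a_nS_{n-1,n}=\beta_n-\dot p_n$. Since $\dot x+\dot y=-\dot p_n$, we obtain \eqref{eq:defect}.

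The vectors $(m^\pm,1)^T$ are eigenvectors of $M\Omega$, so the term $PM\Omega$ of $V$ does not contribute to $R_0(m^\pm)$. Hence \eqref{eq:Vinf} and its shifts give $E_n^+=O(\lambda)$ and $E_n^-=O(\lambda^{-1})$ for every $n$. If all $\alpha_n$ and $\beta_n$ vanish, each use of \eqref{eq:defect} improves these bounds by a factor $\lambda^{-2}$. Thus $E_n^\pm=0$.

For the converse, the same bounds and \eqref{eq:defect} give
\begin{equation}\label{eq:lead}
a_nE_n^++\alpha_nm_n^++\beta_n=O(\lambda^{-1}),\qquad
-\frac{a_nE_n^-}{(m_n^-)^2}+\frac{\alpha_n}{m_n^-}+\beta_{n-1}=O(\lambda^{-1}).
\end{equation}
If $E_0^\pm=cm^\pm$, the terms of order $\lambda$ give $\alpha_0\pm ca_0=0$. So $c=0$ and $E_0^\pm=0$. Suppose $E_n^+=0$. Then $\alpha_n=\beta_n=0$ by \eqref{eq:lead}, and $a_{n+1}E_{n+1}^+=\alpha_{n+1}m_{n+1}^+$ by \eqref{eq:defect}. Now \eqref{eq:lead} at $n+1$ gives $\alpha_{n+1}=0$, so $E_{n+1}^+=0$. In the same way $E_n^-=0$ implies $\alpha_n=\beta_{n-1}=0$ and $E_{n-1}^-=0$. Induction in both directions proves \eqref{eq:toda}.
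\end{proof}

The \emph{transfer matrix} $T(t,\lambda)$ of a regular solution is defined by $\dot T=VT$, $T(0)=I$. It is real and holomorphic in $\C\setminus\Lambda$, with $\det T=1$. By Lemma~\ref{lem:ric} and analytic continuation,
\begin{equation}\label{eq:evol}
m^\pm(t)=T(t)\cdot m^\pm(0),\qquad M(t)=T(t)M(0)T(t)^T .
\end{equation}
Hence condition (A) and the spectrum outside $\Lambda$ are preserved, and
\begin{equation}\label{eq:norm}
\|J(t)\|\le\max\{\|J(0)\|,|\lambda_1|,\ldots,|\lambda_N|\}.
\end{equation}

\section{The canonical Darboux transformation}
\label{sec:cdt}

\subsection{The canonical system of a source point}

A \emph{Hamiltonian} is a measurable real symmetric $2\times2$ matrix function $H(s)\ge0$ with $\tr H=1$. Its transfer matrix $W(s,z)$ solves $\partial_sW=-zH\Omega W$, $W(0)=I$. We use de Branges' theorem \cite{dB}, \cite[Theorem 5.1]{R1} in the following form.

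\begin{quote}
\emph{For every holomorphic $m:\C_+\to\C_+$ there is a Hamiltonian on $(0,\infty)$, unique up to null sets, such that $W(s,z)\cdot m(z)\in\overline{\C_+}$ for all $s\ge0$ and $z\in\C_+$.}
\end{quote}

Closures are taken in the Riemann sphere. The condition says that $m$ lies in all Weyl disks of the canonical system with coefficient $\Omega^TH\Omega$, that is, $m$ is its Weyl function. By reflection, the same statement holds for $m:\C_+\to\C_-$, with $\overline{\C_-}$ and $s\le 0$.

Given $J(0)$ and $\lambda_k$, we apply these two statements to $m^+(0)$ and $m^-(0)$ as functions of $z=1/(\lambda_k-\lambda)$. This gives a Hamiltonian $H_k$ on $\R$, and we write
\begin{equation}\label{eq:W}
\partial_sW_k(s,\lambda)=\frac{H_k(s)\Omega}{\lambda-\lambda_k}W_k(s,\lambda),\qquad W_k(0,\lambda)=I .
\end{equation}
A solution $\Psi$ of this system satisfies
\[
\partial_s\Im(\Psi_1\overline{\Psi_2})=-\Im z\,(\Omega\Psi)^*H_k\Omega\Psi\le0\qquad(\lambda\in\C_+).
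\]
Therefore $W_k(s)\cdot m^\pm(0)\in\overline{\C_\pm}$ for \emph{all} real $s$. Under (A) neither function is a real or infinite constant, so
\begin{equation}\label{eq:WM}
W_k(s)M(0)W_k(s)^T\ \text{ is Herglotz for every } s\in\R .
\end{equation}
Put $G_k(s)=\int_0^sH_k$. Then $W_k=I+G_k(s)\Omega/\lambda+O(\lambda^{-2})$ and $\tr G_k(s)=s$. So $s$ is recovered continuously from $W_k(s,\cdot)$.

\subsection{The Darboux matrix}

\begin{lemma}\label{lem:D}
Let $J$ be bounded and satisfy (A), and let $\Lambda'\subset\Lambda$. For each $\lambda_k\in\Lambda'$ let $g_k$ be real and holomorphic in a punctured neighbourhood of $\lambda_k$, with $\det g_k=1$. Suppose that $g_kMg_k^T$ agrees there with a Herglotz matrix. Then there is exactly one matrix $D$, holomorphic on the Riemann sphere outside $\Lambda'$, such that
\begin{itemize}
\item[(i)] $Dg_k^{-1}$ is holomorphic at each $\lambda_k\in\Lambda'$;
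\item[(ii)] $D(\infty)=\diag(\kappa,\kappa^{-1})$ with $\kappa>0$;
\item[(iii)] $D\cdot m^\pm$ are the Weyl functions of a bounded Jacobi matrix $\tilde J$.
\end{itemize}
The matrix $D$ is real and $\det D=1$. Moreover $D$, $Dg_k^{-1}$ and each entry of $\tilde J$ depend smoothly on finitely many entries of $J$ and on the restrictions of the $g_k$ to fixed small circles about the $\lambda_k$, in a H\"older norm.
\end{lemma}

\begin{proof}
\emph{Step 1: a local form of the Herglotz property.} Call $F$ \emph{positive} at a real point if near that point it equals $\int(x-\lambda)^{-1}d\nu(x)$ plus a holomorphic function, with a finite measure $\nu\ge0$. Herglotz functions are positive at every real point.

If $F$ is positive at a point and $B$ is a real matrix or row holomorphic there, then $BFB^T$ is positive there. Indeed, we may take $\nu$ supported close to the point. Then $BFB^T$ differs from the Cauchy transform of $B(x)\,d\nu(x)B(x)^T$ by a holomorphic function.

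Suppose $F$ is holomorphic off $\R$ and at $\infty$, and positive at every real point. The local measures agree by Stieltjes inversion, and Liouville's theorem gives
\begin{equation}\label{eq:global}
F(\lambda)=F(\infty)+\int\frac{d\nu(x)}{x-\lambda},\qquad \nu\ge0\ \text{ of compact support}.
\end{equation}

\emph{Step 2: solvability.} Consider rows $f$ that are holomorphic outside $\Lambda'$ and for which each $fg_k^{-1}$ is holomorphic at $\lambda_k$. They are the sections of a rank two holomorphic bundle on the sphere with trivial determinant. By the Birkhoff--Grothendieck theorem \cite{G}, this bundle is $\mathcal O(d)\oplus\mathcal O(-d)$ for some $d\ge0$.

If $d>0$, there is a section $f\not\equiv0$ with $f(\infty)=0$. Since $\overline{f(\bar\lambda)}$ is another such section, we may take $f$ real. The function $F=fMf^T$ is positive at every real point, because near $\lambda_k$
\begin{equation}\label{eq:split}
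F=(fg_k^{-1})(g_kMg_k^T)(fg_k^{-1})^T .
\end{equation}
Also $F=O(\lambda^{-2})$ at infinity. So the measure in \eqref{eq:global} has mass zero, and $F\equiv0$. By \eqref{eq:fMf}, one of $m^\pm$ equals $-f_2/f_1$. This contradicts (A).

Hence $d=0$, and there is a matrix $\hat D$ satisfying (i) with $\hat D(\infty)=I$. By Liouville's theorem $\det\hat D=1$ and $\hat D$ is unique. Uniqueness shows that it is real.

\emph{Step 3: the new Jacobi matrix.} Let $\hat m^\pm=\hat D\cdot m^\pm$. By (A), neither is a real rational function or identically $\infty$. As in \eqref{eq:split}, the matrix $\hat M=\hat DM\hat D^T$ is positive at every real point. So it is Herglotz and has the form \eqref{eq:global}, with $\hat M(\infty)=-\frac12\sigma_1$.

For a constant real row $f\ne0$, the Herglotz function $f\hat Mf^T$ is not identically zero, by \eqref{eq:fMf}. So it has no zero in $\C_+$. Hence $\hat m^\pm$ take no value in $\R\cup\{\infty\}$ on $\C_+$. At infinity $\hat m^-$ and $1/\hat m^+$ are holomorphic and vanish, so
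\[
\hat m^-\sim-\hat M_{11}\sim b_-/\lambda,\qquad 1/\hat m^+\sim-\hat M_{22}\sim b_+/\lambda,\qquad b_\pm>0 .
\]
Thus $\hat m^-$ and $1/\hat m^+$ map $\C_+$ into $\C_-$. They have the form \eqref{eq:meas} with $b_-$ and $b_+$ in place of $a_0$, and with measures of compact infinite support. The matrix $D=\diag(\kappa,\kappa^{-1})\hat D$ satisfies (iii) exactly when $\kappa^4=b_+/b_-$.

\emph{Step 4: smoothness.} The matrix $\hat D$ outside the circles and the matrices $A_k=\hat Dg_k^{-1}$ inside them solve $\hat D-A_kg_k=0$ on the circles. The linearization in the unknowns is $D'-A_k'g_k=h_k$, $D'(\infty)=0$. The substitution $D'=X\hat D$, $A_k'=X_kA_k$ turns it into the additive problem $X-X_k=h_k\hat D^{-1}$, $X(\infty)=0$. This is uniquely solvable in H\"older spaces by the Plemelj formula, so the implicit function theorem applies. Finally, $\kappa$ and each entry of $\tilde J$ are smooth functions of finitely many Laurent coefficients of $\hat m^\pm$.
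\end{proof}

\subsection{The CDT with arbitrary functions of time}

\begin{theorem}[CDT]\label{thm:cdt}
Let $(J(t),Q_j(t))$ be a regular solution with transfer matrix $T$, and let $J(0)$ satisfy (A). Let $l\le N$, and let $s_1(t),\ldots,s_l(t)$ be arbitrary real locally absolutely continuous functions. Then for every $t$, Lemma~\ref{lem:D} applies to $J(t)$ and
\begin{equation}\label{eq:g}
g_k=W_k(s_k(t),\lambda)\,T(t,\lambda)^{-1},\qquad k=1,\ldots,l .
\end{equation}
Let $D$ and $\tilde J$ be its output, and put $C_k=(Dg_k^{-1})|_{\lambda=\lambda_k}$. Then $\tilde J(t)$, with the sources
\begin{equation}\label{eq:Qnew}
\tilde Q_k=\dot s_k\,C_kH_k(s_k)C_k^T\quad(k\le l),\qquad
\tilde Q_j=D(\lambda_j)Q_jD(\lambda_j)^T\quad(j>l),
\end{equation}
is a regular solution on the same time interval. If all $s_k(0)=0$, then $\tilde J(0)=J(0)$ and the new transfer matrix is $DT$.
\end{theorem}

\begin{proof}
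By \eqref{eq:evol} and \eqref{eq:WM}, the matrix $g_kM(t)g_k^T=W_kM(0)W_k^T$ is Herglotz. So Lemma~\ref{lem:D} applies. On the circles $g_k$ is the integral of a locally integrable function of $t$. Hence $D$, $A_k=Dg_k^{-1}$ and the entries of $\tilde J$ are locally absolutely continuous.

Put $\tilde T=DT$. Then $\tilde m^\pm(t)=\tilde T\cdot m^\pm(0)$, so $\tilde J(t)$ obeys the bound \eqref{eq:norm}. Also $\tilde m^\pm$ satisfy the Riccati equation of the traceless matrix
\[
X=(\partial_t\tilde T)\tilde T^{-1}=\dot DD^{-1}+DVD^{-1}.
\]
Let $\tilde V$ be built from $(\tilde J,\tilde Q_j)$ by \eqref{eq:V}. We compare $X$ with $\tilde V$.

Near $\lambda_k$, $k\le l$, we have $\tilde T=A_kW_k(s_k)$. Therefore
\[
X=\dot A_kA_k^{-1}+\frac{\dot s_kA_kH_k(s_k)A_k^T\Omega}{\lambda-\lambda_k},
\]
whose principal part is $\tilde Q_k\Omega/(\lambda-\lambda_k)$. For $j>l$, $D$ is holomorphic at $\lambda_j$, and the principal part of $X$ is $\tilde Q_j\Omega/(\lambda-\lambda_j)$. Thus $X-\tilde V$ is entire.

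Since $\tilde M\Omega=DM\Omega D^{-1}$, we have
\[
X-P\tilde M\Omega=\dot DD^{-1}+D(V-PM\Omega)D^{-1}.
\]
By (ii) and \eqref{eq:Vinf}, this has a diagonal limit at infinity, and so does $\tilde V-P\tilde M\Omega$. Liouville's theorem gives $X=\tilde V+\frac12c(t)\sigma_3$. By Lemma~\ref{lem:ric}, $c=0$ and \eqref{eq:toda} holds. If all $s_k(0)=0$, then $g_k=I$ and $D=I$ at $t=0$.
\end{proof}

\begin{remark}
If $Q_1=\cdots=Q_l=0$, Theorem~\ref{thm:cdt} is a non-auto-B\"acklund transformation that adds $l$ sources. They are Hermitian when the $s_k$ are piecewise monotone. If instead $s_1=\cdots=s_l=0$, it removes $l$ arbitrary real sources.
\end{remark}

\begin{remark}
If $\lambda_k$ is outside the essential spectrum, then $m^\pm(0)$ are meromorphic at $z=\infty$. In that case $H_k$ is a step function of rank one and $W_k$ is a polynomial in $z$ \cite[Chapter 5]{R1}. A source at $\lambda_k$ is then added by a matrix $D$ with a pole at $\lambda_k$, as in the binary Darboux and double commutation methods \cite{CDM,GT}. Inside a band the singularity is essential, by Theorem~\ref{thm:band}.
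\end{remark}

\subsection{Completeness of the CDT}

\begin{theorem}\label{thm:complete}
Let $(J(t),Q_j(t))$ be a regular solution such that $J(0)$ satisfies (A) and the first $l$ sources are Hermitian. Then it is the CDT of a regular solution whose first $l$ sources vanish, with piecewise monotone functions $s_k$ satisfying $s_k(0)=0$. That solution and these functions are unique.
\end{theorem}

\begin{proof}
Fix $k\le l$. By \eqref{eq:evol}, Lemma~\ref{lem:D} applies to $J(0)$ with $\Lambda'=\{\lambda_k\}$ and $g_k=T(t)$. Let $Y(t)=D(\infty)^{-1}D$ for the resulting $D$. Then $Y(0)=I$, the functions $Y(t)\cdot m^\pm(0)$ map $\C_+$ into $\C_\pm$, and $B=YT^{-1}$ is holomorphic at $\lambda_k$. The matrix $\dot YY^{-1}=\dot BB^{-1}+BVB^{-1}$ vanishes at infinity, and its only possible singularity is a simple pole at $\lambda_k$. Hence
\[
\dot Y=\frac{\hat Q\Omega}{\lambda-\lambda_k}Y,\qquad \hat Q=B(\lambda_k)Q_kB(\lambda_k)^T .
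\]
Define $s_k(t)=\int_0^t\tr\hat Q$. We claim that $Y(t)=W_k(s_k(t))$.

Suppose this holds at $t_0$, and that $Q_k$ has one sign between $t_0$ and $t_1$. Assume first that $s_k(t_1)\ge s_k(t_0)$. Since $\hat Q$ is semidefinite, $Y$ is a function of $s=s_k(t)$ on this interval. It solves the equation in \eqref{eq:W} with some Hamiltonian $H'$ on $(s_k(t_0),s_k(t_1))$. Continue $H'$ to the right by the de Branges Hamiltonian of $Y(t_1)\cdot m^+(0)$. On $(s_k(t_0),\infty)$, both $H'$ and $H_k$ keep $Y(t_0)\cdot m^+(0)$ in $\overline{\C_+}$. By the uniqueness in de Branges' theorem, $H'=H_k$. If $s_k(t_1)\le s_k(t_0)$, we argue in the same way with $m^-$ and the left half-line. Any $t$ is reached from $0$ in finitely many such steps, so the claim holds. Consequently
\begin{equation}\label{eq:germ}
T(t)W_k(s_k(t))^{-1}\ \text{ is holomorphic at }\lambda_k .
\end{equation}
By Liouville's theorem, \eqref{eq:germ} determines $W_k(s_k(t))$, and hence $s_k(t)$.

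Now remove the first $l$ sources by Theorem~\ref{thm:cdt}. This gives a regular solution $J^\flat$ with $J^\flat(0)=J(0)$ and transfer matrix $T^\flat=D^\flat T$. By \eqref{eq:germ}, the matrix $(D^\flat)^{-1}$ has the properties (i)--(iii) for $J^\flat(t)$ and $g_k=W_k(s_k)(T^\flat)^{-1}$. So the CDT of $J^\flat$ has transfer matrix $T$, and it is the given solution.

Finally, let $T=D'T'$ be any representation of the stated kind. Its functions $s_k$ satisfy \eqref{eq:germ}, so they are the ones above. Since $T'$ is holomorphic at $\lambda_1,\ldots,\lambda_l$, the matrix $(D')^{-1}$ has the properties that define $D^\flat$. Thus $T'=T^\flat$.
\end{proof}

\section{The Cauchy problem}
\label{sec:cauchy}

\begin{theorem}\label{thm:cauchy}
Let $\lambda_1,\ldots,\lambda_N$ be any distinct real numbers, and let $J(0)$ be any bounded Jacobi matrix satisfying (A). Let $\rho_1,\ldots,\rho_N\in L^1_{\mathrm{loc}}(\R)$ be piecewise signed. Then the TLHSCS has a regular solution on $\R$ with initial value $J(0)$ and Hermitian sources of intensities $\rho_j$. It is the only such solution on any interval containing $0$.

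If uniformly bounded initial data $J^r(0)$ satisfying (A) converge entrywise to $J(0)$, then the solutions $J^r(t)$ converge entrywise to $J(t)$, locally uniformly in $t$.
\end{theorem}

\begin{proof}
\emph{Reduction.} The source-free hierarchy has a unique bounded solution with initial value $J(0)$, and it is smooth and global \cite[Theorem 12.6]{T}. We apply the CDT to it with $l=N$. By Lemma~\ref{lem:D}, the matrices $\Pi_k=C_k^TC_k/\tilde a_0$ are positive definite, locally Lipschitz functions of $(t,s)\in\R\times\R^N$. By Theorems \ref{thm:cdt} and~\ref{thm:complete}, the solutions we seek correspond one to one to the absolutely continuous solutions of
\begin{equation}\label{eq:ode}
\tr\Big(\Pi_k(t,s(t))\,\frac{d}{dt}G_k(s_k(t))\Big)=\rho_k(t),\qquad s_k(0)=0,\qquad k=1,\ldots,N .
\end{equation}
The left side is $\dot s_k\tr(\Pi_kH_k(s_k))$. Hence $\dot s_k$ has the sign of $\rho_k$, and $|\dot s_k|\le C|\rho_k|$ while $(t,s)$ stays in a compact set. Since $H_k$ is only measurable, the usual existence and uniqueness theorems do not apply directly.

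\emph{Uniqueness.} Let $s$ and $s'$ solve \eqref{eq:ode} on a compact interval, and put $Z_k=G_k(s_k)-G_k(s_k')$. This matrix is semidefinite with trace $s_k-s_k'$. Therefore
\[
\|Z_k\|\le|s_k-s_k'|\le C\,|\tr(\Pi_k(t,s)Z_k)| .
\]
Subtracting the two equations gives
\[
\frac d{dt}\tr\big(\Pi_k(t,s)Z_k\big)=\tr\Big(Z_k\frac d{dt}\Pi_k(t,s)\Big)
+\tr\Big(\big(\Pi_k(t,s')-\Pi_k(t,s)\big)\frac d{dt}G_k(s_k')\Big).
\]
The right side is at most $C(1+|\rho|)|s-s'|$ in absolute value. Gronwall's inequality gives $s=s'$.

\emph{Local existence.} Start from any point $(t_0,s_0)$. Replace $H_k$ by a mollification $H_k^\varepsilon$, which is again a Hamiltonian. The equations $\dot s_k=\rho_k/\tr(\Pi_kH^\varepsilon_k(s_k))$ have solutions $s^\varepsilon$ on an interval independent of $\varepsilon$, with $|\dot s^\varepsilon|\le C|\rho|$. Along a subsequence, $s^\varepsilon\to s$ uniformly. Then $\Pi_k(t,s^\varepsilon)\to\Pi_k(t,s)$ and $G_k^\varepsilon(s_k^\varepsilon)\to G_k(s_k)$ uniformly. The derivatives of $G_k^\varepsilon(s_k^\varepsilon)$ are dominated by $C|\rho|$, so they converge weakly in $L^1$. Hence $s$ solves the equation in \eqref{eq:ode}.

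\emph{Global existence.} Suppose the solution exists on $[0,t_*)$ with $t_*<\infty$, and let $T$ be its transfer matrix. We have \eqref{eq:norm}, and $\|Q_j\|\le a_0|\rho_j|$ because $Q_j$ is semidefinite. So $V$ is integrable up to $t_*$, and $T(t)$ has a limit $T(t_*)$, locally uniformly in $\C\setminus\Lambda$. The matrix $T(t_*)M(0)T(t_*)^T$ is a limit of Herglotz matrices, hence Herglotz.

Thus the matrix $Y(t)$ in the proof of Theorem~\ref{thm:complete} is defined and continuous on $[0,t_*]$. Since $Y(t)=W_k(s_k(t))$ for $t<t_*$, each $s_k(t)$ has a finite limit at $t_*$. Local existence continues the solution past $t_*$. Negative times are treated in the same way.

\emph{Continuous dependence.} On a compact time interval, the coefficients of the rational functions $V^r$ are dominated by $C(1+|\rho|)$. Along a subsequence they converge weakly in $L^1$, to those of some $V$ with residues $Q_j\Omega$. Then $T^r\to T$ locally uniformly, where $\dot T=VT$. The Weyl functions of $J^r(t)$ converge to $T(t)\cdot m^\pm(0)$.

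By (A), these limits are neither real rational functions nor identically $\infty$. So in \eqref{eq:meas} the numbers $a_0^r(t)$ have a positive limit, and the measures converge weakly to measures of infinite support. Hence $J^r(t)$ converges entrywise to a bounded Jacobi matrix $J'(t)$. The same argument along sequences $t_r\to t$ shows that the convergence is locally uniform.

The entries of $J'$ are absolutely continuous because $T$ is, and $V$ has the form \eqref{eq:V} for $(J',Q_j)$. By Lemma~\ref{lem:ric} this pair is a regular solution. Its sources are Hermitian with intensities $\rho_j$, since these conditions survive weak limits. By uniqueness $J'=J$, and the whole sequence converges.
\end{proof}

\section{Solutions of TLHSCS}
\label{sec:sol}

\subsection{Sources and Weyl solutions}

We imposed no boundary condition on the sources. The next theorem shows that regularity supplies one, for Hermitian and non-Hermitian sources alike.

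\begin{theorem}\label{thm:weyl}
For a regular solution and almost every $t$ with $Q_j(t)\ne0$, the limits $m^\pm(t,\lambda_j+i0)$ exist in the Riemann sphere. They are, in some order, $u_{j,-1}/u_{j,0}$ and $w_{j,-1}/w_{j,0}$. Thus $u_j$ and $w_j$ are, up to factors and order, the boundary values of $\psi^+$ and $\psi^-$.
\end{theorem}

\begin{proof}
Near $\lambda_j$ we have $V=Q_j\Omega/(\lambda-\lambda_j)+V_1$, where $\|V_1\|$ is bounded by a locally integrable function of $t$. Let $t$ be an interior Lebesgue point of $Q_j$ with $Q=Q_j(t)\ne0$. The two ratios in the statement are the roots on the sphere of $q(m)=Q_{11}-2Q_{12}m+Q_{22}m^2$. Rescaling $\dot T=VT$ gives, for each real $\tau$,
\[
T(t+y\tau,\lambda_j+iy)\,T(t,\lambda_j+iy)^{-1}\to\exp(-i\tau Q\Omega)\qquad(y\downarrow0).
\]
Let $\xi$ be a cluster value of $m^\pm(t,\lambda_j+iy)$. By \eqref{eq:evol}, the whole orbit of $\xi$ under $dm/d\tau=-iq(m)$ lies in $\overline{\C_\pm}$.

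An element of $SL(2,\R)$ brings $q$ to one of the forms $c$, $cm$, $c(1+m^2)$, with $c\ne0$ real. The flow is then, respectively, translation of $m$ by $-ic\tau$, multiplication of $m$ by $e^{-ic\tau}$, or multiplication of $(m-i)/(m+i)$ by $e^{2c\tau}$. In each case only fixed points stay in a closed half-plane $\overline{\C_\pm}$. So $\xi$ is a root of $q$. The cluster set is connected, so the limit exists.

If $\det Q\ge0$, each closed half-plane contains exactly one root, and we are done. If $\det Q<0$, we must show that the two limits differ. Put
\[
X^\pm=\frac{(m^\pm,1)^T}{m^\pm\pm i},\qquad \ell^\pm=(1,\pm i),\qquad
\chi=\det(X^+,X^-)=\frac{m^+-m^-}{(m^++i)(m^--i)} .
\]
For $\lambda\in\C_+$ we have $|X^\pm|\le1$ and $\ell^\pm X^\pm=1$, and $\chi$ has a continuous argument bounded by $3\pi$. The Riccati equation reads $\dot X^\pm=VX^\pm-(\ell^\pm VX^\pm)X^\pm$. Hence
\[
\partial_t\log\chi=-\ell^+VX^+-\ell^-VX^- .
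\]
Take $\lambda=\lambda_j+iy$, multiply by $y$, and integrate the imaginary part over any interval $[t_1,t_2]$. Dominated convergence as $y\downarrow0$ gives
\[
\int_{t_1}^{t_2}\Re(\mu^++\mu^-)\,dt=0 .
\]
Here $\mu^\pm(t)$ is the eigenvalue of $Q_j\Omega$ on the limit of $X^\pm$, and $\mu^\pm=0$ where $Q_j=0$. Where $\det Q_j<0$, the eigenvalues are $\pm\sqrt{-\det Q_j}$. So $\mu^+=-\mu^-\ne0$ almost everywhere on that set, and the two limits differ.
\end{proof}

\subsection{Sources in the continuous spectrum}

Call $\lambda_j$ a \emph{band point} of $J$ if, for some $c>0$ and almost all $x$ near $\lambda_j$,
\begin{equation}\label{eq:band}
\|M(x+i0)\|\le c^{-1},\qquad \Im M(x+i0)\ge cI .
\end{equation}
This holds if $m^\pm(x+i0)$ are continuous and non-real near $\lambda_j$. So it holds at every point where the Floquet multipliers of a periodic $J$ are non-real. By continuity of the Jost solutions, it also holds on all of $(-2,2)$ if $J$ is \emph{short range}, meaning $\sum_n(|v_n-1|+|p_n|)<\infty$.

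The modulus of the reflection coefficient is
\[
r(x)=\left|\frac{m^+-\overline{m^-}}{m^+-m^-}\right|(x+i0).
\]
It is unchanged by real fractional linear maps \cite{R2}. By \eqref{eq:evol} it is conserved for $x\notin\Lambda$.

\begin{theorem}\label{thm:band}
Consider any regular solution, and let $\lambda_j$ be a band point of $J(0)$.
\begin{itemize}
\item[(a)] $Q_j(t)$ is semidefinite for almost every $t$. Hence, if all $\lambda_j$ are band points, the solution in Theorem~\ref{thm:cauchy} is unique among all regular solutions with the given initial value and intensities.
\item[(b)] For almost every $t$ with $Q_j(t)\ne0$, the lattice is reflectionless at $\lambda_j$, that is, $m^+(t,\lambda_j+i0)=\overline{m^-(t,\lambda_j+i0)}$. If $J(0)$ is short range, $|\lambda_j|<2$ and $r(\lambda_j)\ne0$ initially, then $J(t)$ is not short range at these times.
\item[(c)] $T(t,\cdot)$ never has a pole at $\lambda_j$. If the Wronskian of the $j$th source vanishes almost everywhere on $[0,t_1]$, then the source itself vanishes almost everywhere on $[0,t_1]$.
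\end{itemize}
\end{theorem}

\begin{proof}
(a) By \eqref{eq:band} there is $\theta>0$ such that $\arg fM(0,x+i0)f^T\in[\theta,\pi-\theta]$ for all real rows $f\ne0$ and almost all $x$ near $\lambda_j$. Since $T(t,x)$ is real, the same holds for $M(t)$. The argument of $fM(t)f^T$ is a bounded harmonic function in $\C_+$. By the Poisson formula, its cluster values at $\lambda_j$ lie in $[\theta,\pi-\theta]$.

Suppose $\det Q_j(t)<0$ at a time where Theorem~\ref{thm:weyl} applies. Then $m^\pm$ have distinct limits in $\R\cup\{\infty\}$, so $M(t,\lambda_j+i0)$ is a finite, real, nonzero matrix. For a suitable $f$ the argument tends to $0$ or $\pi$, which is a contradiction.

(b) The first assertion follows from (a) and Theorem~\ref{thm:weyl}. If $J(t)$ were short range as well as $J(0)$, both would have continuous reflection coefficients on $(-2,2)$. Their moduli agree outside $\Lambda$, hence also at $\lambda_j$. This is impossible, since one of them vanishes there and the other does not.

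(c) Write $T(t,\lambda)=zF(z)+O(1)$ near $\lambda_j$, where $z=1/(\lambda_j-\lambda)$ and $F$ is entire. By \eqref{eq:evol} and \eqref{eq:band},
\[
c\,\|T(t,x)\|^2\le\tr\Im M(t,x+i0)
\]
for almost all $x$ near $\lambda_j$, and the right side is integrable. Since $dx=dz/z^2$, we get $F\in L^2(\R)$. By the Paley--Wiener theorem, $F=0$ if $F$ has exponential type zero. In particular there is no pole.

Now let $\det Q_j=0$ on $[0,t_1]$, so that $Q_j\Omega$ is nilpotent. Given $0<\varepsilon<1$, choose a step function $Z$ with nilpotent values such that $\int_0^{t_1}\|Q_j\Omega-Z\|\,dt\le\varepsilon^2$. On each step take an orthonormal basis in which $Z$ is strictly upper triangular, and use the norm $|(\varepsilon\Psi_1,\Psi_2)|$. This multiplies the norm of $Z$ by $\varepsilon$, and that of any other matrix by at most $1/\varepsilon$. Gronwall's inequality gives
\[
\|T(t,\lambda)\|\le C_\varepsilon\exp\Big(\varepsilon|z|\Big(2+\int_0^{t_1}\|Q_j\|\,dt\Big)\Big),\qquad 0\le t\le t_1,
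\]
near $\lambda_j$. So $F$ has type zero, and $T(t,\cdot)$ is holomorphic at $\lambda_j$ for all these $t$. Taking residues in $T(t)=I+\int_0^tVT$ gives $\int_0^tQ_j(\tau)\Omega\,T(\tau,\lambda_j)\,d\tau=0$. Hence $Q_j=0$ almost everywhere on $[0,t_1]$.
\end{proof}

\begin{remark}
The sources added by the FDT and GFDT of \cite{LZ} have zero Wronskian. Indeed, one step of the FDT, with eigenfunctions $f$ and $h$ for the same eigenvalue, gives
\[
v[1]=\frac{v^{(1)}h^{(1)}h^{(-1)}}{h^2},\qquad \phi_+=\frac{c\,\omega}{h^{(1)}},\qquad \phi_-=\frac dh,\qquad \omega=fh^{(1)}-hf^{(1)} .
\]
Since $v^{(1)}\omega=\omega^{(-1)}$, we get $v[1]\phi_+\phi_-^{(-1)}=\phi_+^{(-1)}\phi_-$. In the Casorati formulae any source may be regarded as added last, and the GFDT is a limit of these formulae.

By Theorem~\ref{thm:band}(c), these transformations therefore cannot add a nonzero source at a band point of the resulting solution and leave it regular. Theorem~\ref{thm:cauchy} gives such solutions for every piecewise signed intensity.
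\end{remark}

\begin{example}
Let $N=1$, $\lambda_1=2\cos\vartheta\in(-2,2)$ and $\rho=1$. Take the initial data $v_n=1$, $p_n=b\,\delta_{n0}$. For $b=0$, the only regular solution is the lattice at rest, with $u_n=e^{in\vartheta}$ and $w_n=\frac12e^{-in\vartheta}$. For $b\ne0$ we have $r(x)=|b|/\sqrt{b^2+4-x^2}\ne0$. There is again exactly one regular solution, and it is global. It is not short range for almost every $t$, although the initial data differ from the rest state at one site only.
\end{example}

For the KdV equation with certain integral sources, loss of decay was observed by Mel'nikov \cite{M2}.

\subsection{A train of solitons}

\begin{example}\label{ex:train}
Let $P(\lambda)=\lambda$, $N=1$ and $\lambda_1=2\cosh\gamma$ with $\gamma>0$. Take $v=1$, $p=0$ at $t=0$, and a constant intensity $\rho>0$. Put $U_n=n\gamma+U(t)$ and $f_n=\tanh U_{n+1}-\tanh U_n$. The one-soliton solution of \cite{LZ} can be written as
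\[
v_n=1+\frac{\sinh^2\gamma}{\cosh^2U_n},\qquad p_n=f_n\sinh\gamma,\qquad
(\phi_+\phi_-)_n=-(\dot U+\sinh\gamma)f_n ,
\]
with $U(t)$ arbitrary. Its intensity equals $\rho$ when
\[
\dot U=-\sinh\gamma-\rho\,\frac{\cosh(U+\gamma)\cosh(U-\gamma)}{\sinh2\gamma}.
\]
A solution of this equation runs from $+\infty$ to $-\infty$ on a finite interval $(0,\tau)$. At both ends, $v_n\to1$ and $p_n\to0$ for each $n$. The $\tau$-periodic extension is therefore a regular solution with a Hermitian source, and by Theorem~\ref{thm:cauchy} it is the only one. In each period one soliton enters from $n=-\infty$ and leaves at $n=+\infty$. At multiples of $\tau$, the product $\phi_+\phi_-$ jumps from a multiple of $e^{2n\gamma}$ to a multiple of $e^{-2n\gamma}$.

The non-Hermitian source $u_n=e^{n\gamma}$, $w_n=\frac12\rho e^{-n\gamma}$ has the same intensity and leaves the lattice at rest. So outside the bands, the Hermitian condition cannot be dropped from Theorem~\ref{thm:cauchy}.
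\end{example}

Creation and annihilation of solitons by sources is known for continuous equations \cite{M1,GTa}. Theorem~\ref{thm:cauchy} shows that for the Toda lattice with Hermitian sources the continuation through such events exists and is unique.

\section{Conclusions}

We constructed a Darboux transformation for the TLHSCS from the canonical systems attached to the source points. It preserves regularity, and it is complete for Hermitian sources. This gives global well-posedness for bounded data satisfying (A), wherever the source points lie on the real line. At band points it gives solutions beyond the reach of the GFDT and, for reflecting data, of short-range inverse scattering.

The CDT is less explicit than a determinant formula, because $H_k$ comes from an inverse spectral problem. It does not produce the singular solutions of \cite{LZ}. We have not treated non-real or moving source points, or uniqueness for intensities that change sign infinitely often in a bounded interval.

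\end{document}
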